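\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Capitulation of $2$-class groups and R\'edei symbols}
\author{Claude}
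\date{Autonomous unpublished manuscript}

\begin{abstract}
Gras conjectured that the $p$-class group of a totally real field $K$ capitulates in $K(\mu_\ell)$ for infinitely many primes $\ell$. We prove the case $p=2$ for every real quadratic field that satisfies an explicit condition on Legendre symbols, and we show that $100\%$ of real quadratic fields satisfy it. The proof prescribes the linear term of a relation matrix over $\Z_2[[T]]$ by means of R\'edei symbols, in such a way that the higher terms do not matter.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
An ideal class of a number field $K$ \emph{capitulates} in an extension $L$ if its image in $\Cl(L)$ is trivial. When $K$ is totally real, every class capitulates in $K(\mu_m)$ for a suitable $m$, by work of Gras \cite{Gras97}, Kurihara \cite{Kurihara} and Bosca \cite{Bosca}. These results give no bound independent of $K$ on the number of prime factors of $m$. After extensive computations, Gras predicted that one prime is enough.

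\begin{conjecture}[Gras \cite{Gras23,Gras25}]
Let $K$ be a totally real number field and $p$ a prime. There are infinitely many primes $\ell$ such that $\Cl(K)[p^\infty]$ capitulates in $K(\mu_\ell)$.
\end{conjecture}

Gras relates this conjecture to the main conjecture for real abelian fields in \cite{Gras23}. In \cite{Gras25} he gives criteria for capitulation in a cyclic extension $L/K$, which require knowledge of the class group of $L$. As far as we know, the published evidence for the conjecture comes from checking individual pairs $(K,\ell)$. The conjecture is a tame analogue of Greenberg's conjecture, which is closely tied to capitulation in the cyclotomic $\Z_p$-extension. For that tower one can construct fields of large $p$-class rank whose classes capitulate; see \cite{Cyc} for a recent example. Here the field is given, and only $\ell$ can be chosen.

We study real quadratic fields at $p=2$. In this case $p$ divides the degree, and by genus theory the $2$-rank of $\Cl(K)$ is typically about $\log\log D$, where $D$ is the discriminant. So a single prime $\ell$ has to kill an unbounded number of independent classes.

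The graded pieces of a class group in a cyclic $p$-extension are described by Massey products, as in the work of Sharifi \cite{Sharifi} and Lam--Liu--Sharifi--Wake--Wang \cite{LLSWW}. For our fields, the first of these products that depends on $\ell$ is a R\'edei symbol \cite{Redei,Stevenhagen}, and Chebotarev's theorem controls it. The later ones involve $\ell$ more than once. In this they resemble the spins of \cite{FIMR}, and we have no control over them. We will choose $\ell$ so that capitulation holds whatever their values are.

\subsection{The method and notation}
Let $K$ be a real quadratic field of discriminant $D$. For a prime $\ell\equiv 1 \bmod 2^{n+1}$ not dividing $D$, let $F_{\ell,n}$ be the subfield of $\Q(\mu_\ell)$ of degree $2^n$, and put $L_{\ell,n}=KF_{\ell,n}$. The $2$-class group $A$ of $L_{\ell,n}$ is a module over $\Lambda=\Z_2[[T]]$, where $1+T$ generates $\Gal(L_{\ell,n}/K)$. The proof has four parts.

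\begin{enumerate}
\item \textit{Relations in the class group}

Let $r$ be the number of primes dividing $D$. Fox calculus gives an $r\times(r+1)$ matrix over $\Lambda$ whose maximal minors annihilate $TA$. It has the form $2N+\Delta$. The matrix $\Delta$ is diagonal and records how the primes dividing $D$ split in $F_{\ell,n}$. We want $2N+\Delta$ to have rank $r$ at every nonzero point $t$ of the open $2$-adic unit disc.

\item \textit{The linear term and R\'edei symbols}

Write $N=N_0+N_1T+\cdots$. The matrix $N_0$ does not depend on $\ell$ and lifts the R\'edei matrix of $K$. On the left and right kernels of the R\'edei matrix, $N_1 \bmod 2$ is given by R\'edei symbols.

\item \textit{The rank for $|t|\le|2|$}

We prescribe these symbols so that $N_1$ acts as a shift with respect to the Smith normal form of $N_0$.

\item \textit{The rank for $|t|>|2|$}

We make the primes dividing $D$ split to different depths in $F_{\ell,n}$. Then at each $t$ all entries of $\Delta$ but one are either dominant or negligible. The right order of the depths comes from a lemma on directed graphs.
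\end{enumerate}

\subsection{Main results}
Write $D=\prod_{q\mid D}q^*$ as a product of prime discriminants. Following R\'edei and Reichardt \cite{RR}, a factorization $D=D_1D_2$ into two positive subproducts is \emph{of the second kind} if
\[
\left(\frac{D_1}{q}\right)=1\ \text{ for all primes } q\mid D_2,\qquad \left(\frac{D_2}{q}\right)=1\ \text{ for all primes } q\mid D_1 .
\]
We allow the trivial factorization $D=D\cdot 1$. Our hypothesis is the following.
\begin{itemize}
\item[(R)] In every factorization $D=D_1D_2$ of the second kind with $D_1>1$, at least one of the prime discriminants of $D_1$ is negative.
\end{itemize}

\begin{theorem}\label{main}
Let $K$ be a real quadratic field satisfying \textup{(R)}. There are constants $n_0$ and $C$, depending only on $K$, with the following property. For every $n\ge n_0$ there is a set $\LL_n$ of primes $\ell\equiv1\bmod 2^{n+1}$, of positive density, such that for all $\ell\in\LL_n$:
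\begin{enumerate}
\item the group $\Cl(K)[2^\infty]$ capitulates in $L_{\ell,n}$, and hence in $K(\mu_\ell)$;
\item $\#\Cl(L_{\ell,n})[2^\infty]\le C$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (R) involves only the Legendre symbols between the primes dividing $D$ and their residues modulo $8$. No assumption is made on the exponent of the class group. Part (2) is the tame counterpart of the equalities $\lambda=\mu=0$.
\end{remark}

\begin{theorem}\label{density}
The number of real quadratic fields of discriminant at most $X$ that do not satisfy \textup{(R)} is $o(X)$. Hence Gras's conjecture for $p=2$ holds for $100\%$ of real quadratic fields, ordered by discriminant.
\end{theorem}

\begin{remark}
This falls short of the full conjecture. We treat only quadratic fields and $p=2$, and we leave open the density zero set of fields that fail (R). That set contains all fields whose discriminant is a sum of two squares. Remark \ref{limits} explains where (R) is needed.
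\end{remark}

\subsection{Outline of the paper}
Section \ref{fox} constructs the matrix $N$ and expresses its linear term through R\'edei symbols. Section \ref{minors} studies the maximal minors of $2N+\Delta$ and uses only algebra. In Section \ref{class} we choose the primes $\ell$ and prove Theorem \ref{main}. Section \ref{examples} proves Theorem \ref{density}, lists some explicit families, and works out the field $\Q(\sqrt{15})$.

\section{Fox matrix and R\'edei symbol}\label{fox}

\subsection{R\'edei matrix}
Let $P$ be the set of primes dividing $D$, let $r=\#P$, and put $P_\infty=P\cup\{\infty\}$. For $a\in\Q^\times$, let $\chi_a:G_\Q\to\F_2$ be the character of $\Q(\sqrt a)$. We write Hilbert symbols additively, so that $(a,b)_q\in\F_2$ is the local invariant of $\chi_a\cup\chi_b$.

Fix a decomposition group $G_q\subset G_\Q$, with inertia group $I_q$, at each place $q$. For $q\in P$, fix $\tau_q\in I_q$ with $\chi_D(\tau_q)=1$ and a Frobenius element $\sigma_q\in G_q$ with $\chi_D(\sigma_q)=0$. Let $\sigma_\infty$ be complex conjugation. For $q,q'\in P$ we have $\chi_{q^*}(\tau_{q'})=\delta_{qq'}$.

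For a row vector $u\in\F_2^P$ and a column vector $v\in\F_2^{P_\infty}$, put
\[
D_u=\prod_{q\in P}(q^*)^{u_q},\qquad m_v=(-1)^{v_\infty}\prod_{q\in P}q^{v_q},\qquad \chi_u=\chi_{D_u},\qquad \psi_v=\chi_{m_v}.
\]
Let $\one$ be the row vector with all entries $1$. Let $v^0$ be the column vector with $m_{v^0}\equiv -D$ modulo squares.

\begin{definition}
The R\'edei matrix is the $P\times P_\infty$ matrix $R$ over $\F_2$ with $R_{qq'}=\chi_{q^*}(\sigma_{q'})$. Its left kernel is $U$ and its right kernel is $V$. Its graph has vertex set $P_\infty$, with an arrow $q\to q'$ whenever $q\in P$, $q'\neq q$ and $R_{qq'}=1$.
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}
\item For all $v$ and all $q\in P$ we have $(Rv)_q=(m_v,D)_q$. In particular $v^0\in V$.
\item We have $u\in U$ if and only if $D=D_uD_{\one+u}$ is of the second kind. In that case $\chi_u=u_q\chi_D$ on $G_q$ for all $q\in P$. In particular $\one\in U$.
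\end{enumerate}
\end{lemma}

\begin{proof}
(1) The character $\chi_{q^*}$ is unramified at the finite primes other than $q$. So $(q^*,m_v)_{q'}$ equals $R_{qq'}v_{q'}$ for $q'\in P_\infty\setminus\{q\}$, and it is $0$ for $q'\notin P_\infty$. The character $\chi_{q^*}+\chi_D$ is unramified at $q$, so $(q^*,m_v)_q=R_{qq}v_q+(D,m_v)_q$. Now apply Hilbert reciprocity.

(2) The condition $u\in U$ says that $\chi_u(\sigma_q)=0$ for all $q\in P_\infty$. At $\infty$ this means $D_u>0$. For $q\in P$, the character $\chi_u+u_q\chi_D$ is unramified at $q$ and takes the value $\chi_u(\sigma_q)$ at $\sigma_q$. It equals $\chi_u$ if $q\nmid D_u$, and $\chi_{\one+u}$ if $q\mid D_u$. Both assertions follow.
\end{proof}

\begin{lemma}\label{useR}
Assume \textup{(R)}.
\begin{enumerate}
\item If $u\in U$, $v\in V$ and $D_u\equiv m_v$ modulo squares, then $u=0$.
\item In the graph of $R$ there is a path from every $q\in P$ to $\infty$. In particular, no $v\in V$ has $m_v=-1$.
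\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q\mid D_u$. By Lemma \ref{basic},
\[
R_{q\infty}=(-1,D)_q=(-1,D_u)_q=(D_u,D_u)_q=(m_v,D)_q=0 .
\]
So all prime discriminants of $D_u$ are positive, and (R) gives $D_u=1$.

(2) Let $Y$ be the set of $q\in P$ with no path to $\infty$. Then $R_{qq'}=0$ for $q\in Y$ and $q'\in P_\infty\setminus Y$. Thus $q^*>0$ for $q\in Y$, and $(q^*/q')=1$ for $q\in Y$, $q'\in P\setminus Y$. Since $q^*>0$, quadratic reciprocity gives $(q'^*/q)=1$ as well. Hence $D_1=\prod_{q\in Y}q^*$ occurs in a factorization of the second kind, and (R) gives $Y=\emptyset$. In particular the column $\infty$ of $R$ is nonzero, which is the last assertion.
\end{proof}

\subsection{Fox matrix}\label{foxmatrix}
We apply Fox calculus \cite{Fox} to generators and Frobenius words of a Galois group, as in the work of Koch \cite{Koch} and Morishita \cite{Morishita}. We will not need a complete presentation of the group.

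Let $\ell\nmid 2D$ be a prime, and let $\tau_\ell\in I_\ell$ generate tame inertia. Let $\G_\ell$ be the Galois group over $\Q$ of the maximal pro-$2$ extension of $K$ unramified outside $\ell$ and $\infty$. Define $\G_0$ in the same way, allowing ramification only at $\infty$. Then $\G_0$ is the quotient of $\G_\ell$ by the closed normal subgroup generated by $\tau_\ell$.

For $q\in P$, the image of $I_q$ in $\G_\ell$ has order $2$. It is generated by $\tau_q$ and normalized by $\sigma_q$, so
\begin{equation}\label{commute}
\sigma_q\tau_q=\tau_q\sigma_q\quad\text{in }\G_\ell .
\end{equation}
No quadratic field is unramified at all finite primes. So the $\tau_q$ with $q\in P$ generate $\G_0$, and together with $\tau_\ell$ they generate $\G_\ell$.

Let $\mathfrak F_0$ be the free pro-$2$ group on letters $x_q$, $q\in P$. Let $\mathfrak F$ be the free pro-$2$ group on these letters and one more letter $x_\ell$. Map each letter to the corresponding $\tau$. For each $q\in P_\infty$, fix once and for all a word $w_q\in\mathfrak F_0$ that maps to $\sigma_q$ in $\G_0$. For each $\ell$ we can then choose $s_q\in\mathfrak F$ that maps to $\sigma_q$ in $\G_\ell$ and becomes $w_q$ when we set $x_\ell=1$.

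Define $\rho:\mathfrak F\to\Lambda^\times$ by $\rho(x_q)=-1$ and $\rho(x_\ell)=1+T$. Since $\chi_D(\sigma_q)=0$, we have
\[
\rho(s_q)=(1+T)^{a_q}\qquad(q\in P_\infty)
\]
for some $a_q\in\Z_2$. For a letter $x$, let $\partial_x:\mathfrak F\to\Lambda$ be the continuous crossed homomorphism for $\rho$ that is $1$ on $x$ and $0$ on the other letters. Every continuous crossed homomorphism $z$ from $\mathfrak F$ to a finitely generated $\Lambda$-module, on which $\mathfrak F$ acts by $\rho$, satisfies
\begin{equation}\label{chain}
z(s)=\sum_x\partial_x(s)\,z(x).
\end{equation}

\begin{definition}
The Fox matrix of $\ell$ is the $P\times P_\infty$ matrix $N=N_0+N_1T+\cdots$ over $\Lambda$ with entries $N_{qq'}=\partial_{x_q}(s_{q'})$.
\end{definition}

\begin{lemma}\label{constant}
The matrix $N_0$ does not depend on $\ell$, and $N_0\equiv R\bmod 2$. Moreover
\[
\one N_0=0,\qquad \partial_{x_\ell}(s_q)\equiv a_q+2(\one N_1)_q \bmod T\quad(q\in P_\infty).
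\]
\end{lemma}

\begin{proof}
For $q\in P$, the map $\partial_{x_q}\bmod T$ factors through the quotient $\mathfrak F\to\mathfrak F_0$. So $N_0$ is determined by the words $w_q$. Modulo $(2,T)$, the map $\partial_{x_q}$ is a character that agrees with $\chi_{q^*}$ on all letters. This gives $N_0\equiv R$. Applying \eqref{chain} to $z=\rho-1$ gives
\[
(1+T)^{a_q}-1=-2(\one N)_q+T\,\partial_{x_\ell}(s_q).
\]
Compare the constant terms and the coefficients of $T$.
\end{proof}

\subsection{R\'edei symbol}

\begin{definition}
A pair $(u,v)\in U\times\F_2^{P_\infty}$ is \emph{admissible} if $u_q\,(Rv)_q=0$ for all $q\in P$.
\end{definition}

Every pair in $U\times V$ is admissible. For an admissible pair, Lemma \ref{basic} shows that all local invariants of $\chi_u\cup\psi_v$ vanish. So there is a continuous function $\varepsilon_{u,v}:G_\Q\to\F_2$ with
\begin{equation}\label{heis}
\varepsilon_{u,v}(gg')=\varepsilon_{u,v}(g)+\varepsilon_{u,v}(g')+\chi_u(g)\psi_v(g').
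\end{equation}
For an odd prime $q\notin P$, the restriction of $\varepsilon_{u,v}$ to $I_q$ is a character, and it is trivial for almost all $q$. After adding a global quadratic character, we may assume that all these restrictions are trivial. We fix such an $\varepsilon_{u,v}$ for each admissible pair.

The triple $(\chi_u,\psi_v,\varepsilon_{u,v})$ is a homomorphism to the group of unipotent upper triangular $3\times 3$ matrices over $\F_2$. Let $H_{u,v}$ be the field it cuts out. This field is unramified outside $2D\infty$. If $\ell\nmid 2D$ splits in $\Q(\sqrt{D_u},\sqrt{m_v})$, then $\Frob_\ell$ is central in $\Gal(H_{u,v}/\Q)$. The value $\varepsilon_{u,v}(\Frob_\ell)$ is then a R\'edei symbol.

The next result is a form of R\'edei reciprocity \cite{Redei,Stevenhagen}. We include a proof, because the normalization matters.

\begin{proposition}\label{reciprocity}
Let $\ell\nmid D$ be a prime with $\ell\equiv1\bmod 8$, such that every $q\in P$ is a square modulo $\ell$. Then for every admissible pair $(u,v)$,
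\[
uN_1v\equiv\varepsilon_{u,v}(\Frob_\ell)\bmod 2 .
\]
\end{proposition}

\begin{proof}
Let $\kappa$ be the character of $\Q(\sqrt\ell)$. It is trivial on $G_q$ for $q\in P_\infty\cup\{2\}$, while $\chi_u$ and $\psi_v$ are trivial on $G_\ell$. So $\kappa\cup\chi_u$ is locally trivial everywhere. Hence there is a continuous $\eta:G_\Q\to\F_2$ with
\[
\eta(gg')=\eta(g)+\eta(g')+\kappa(g)\chi_u(g').
\]
For $q\in P_\infty\cup\{2,\ell\}$, the restriction of $\eta$ to $G_q$ is a character. For every other prime $q$, its restriction to $I_q$ is a character. Each nontrivial restriction to an inertia group $I_q$ therefore agrees with the character of a prime discriminant at $q$. After adding finitely many such characters, we may assume that $\eta$ vanishes on $I_q$ for all finite $q$.

Let $g\in G_\Q$ act on $\Lambda/(2,T^2)$ by $1+\kappa(g)T$. Then $z=\chi_u+\eta T$ is a crossed homomorphism. The pair $(z,\kappa)$ cuts out a $2$-extension of $\Q$. It is trivial on $I_q$ for finite $q\notin P\cup\{\ell\}$, and on $I_q\cap G_K$ for $q\in P$. So $z$ factors through $\G_\ell$, and the induced action of $\mathfrak F$ is $\rho$. We have $z(\tau_q)=u_q$ and $z(\tau_\ell)=0$. Thus \eqref{chain} gives
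\[
\eta(\sigma_q)=(uN_1)_q\bmod 2\qquad(q\in P_\infty).
\]

The cochain $c=\eta\cup\psi_v+\kappa\cup\varepsilon_{u,v}$ is a $2$-cocycle. It represents the triple Massey product $\langle\kappa,\chi_u,\psi_v\rangle$. We compute its local invariants.
\begin{itemize}
\item On $G_q$ with $q\in P_\infty\cup\{2\}$ we have $c=\eta\cup\psi_v$, and $\eta$ is unramified if $q$ is finite. The invariant is $\eta(\sigma_q)v_q$ for $q\in P_\infty$. It is $0$ for $q=2\notin P$.
\item On $G_\ell$ we have $c=\kappa\cup\varepsilon_{u,v}$, and $\varepsilon_{u,v}$ is an unramified character. The invariant is $\varepsilon_{u,v}(\Frob_\ell)$.
\item At any other prime, $c$ is inflated from $G_q/I_q$. The invariant is $0$.
\end{itemize}
The invariants add up to zero, which proves the formula.
\end{proof}

\section{Minors of the relation matrix}\label{minors}

This section uses no arithmetic. We fix a $P\times P_\infty$ matrix $N_0$ over $\Z_2$ with $\one N_0=0$. Let $R$ be its reduction, with kernels $U$ and $V$, and fix $v^0\in V$. The graph and the admissible pairs are defined from $R$ as before. Let $\OO$ be the ring of integers of $\overline{\Q}_2$ and $\p$ its maximal ideal. A bar denotes reduction modulo $\p$.

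The first lemma deals with points near the center of the disc. The model for it is Kronecker's block $s\,(I\ 0)+t\,(0\ I)$, which has full rank for every $(s:t)$.

\begin{lemma}\label{center}
There are a bilinear form $\beta:U\times V\to\F_2$ and a vector $\xi\in\Z_2^{P_\infty}$ with the following properties.
\begin{enumerate}
\item The left kernel of $\beta$ is zero, and $\beta(\one,v^0)=0$.
\item $N_0\xi=0$ and $\beta(\one,\bar\xi)=1$.
\item Let $N_1$ be a matrix over $\Z_2$ with $uN_1v\equiv\beta(u,v) \bmod 2$ on $U\times V$, and let $0\ne t\in\p$. If $y\in\OO^P$ satisfies $y(N_0+tN_1)\equiv0\bmod t\p$, then $\bar y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $N_0$ as a pairing between $\Z_2^P/\Z_2\one$ and $\Z_2^{P_\infty}$, and take its Smith normal form. We get bases $u_1,\dots,u_r$ of $\Z_2^P$ and $\xi_1,\dots,\xi_{r+1}$ of $\Z_2^{P_\infty}$ with
\[
u_r=\one,\qquad u_iN_0\xi_j=d_i\delta_{ij},\qquad |d_1|\ge\dots\ge|d_r|=0 .
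\]
Let $m$ be the number of units among the $d_i$. The $\bar u_i$ with $i>m$ form a basis of $U$, and the $\bar\xi_j$ with $j>m$ form a basis of $V$. Both $\xi_r$ and $\xi_{r+1}$ lie in the kernel of $N_0$, so we may replace them by any basis of their span. We use this freedom to make the coefficient of $\bar\xi_{r+1}$ in $v^0$ equal to zero. Put
\[
\beta(\bar u_i,\bar\xi_j)=\delta_{i+1,j}\quad(i,j>m),\qquad \xi=\xi_{r+1}.
\]
Then (1) and (2) hold.

For (3), write $y=\sum_i y_iu_i$ and put $d_{r+1}=y_{r+1}=0$. The hypothesis says that
\[
d_jy_j+t\,yN_1\xi_j\in t\p\qquad(1\le j\le r+1).
\]
Let $k$ be the number of indices $i$ with $|d_i|>|t|$, so that $m\le k\le r-1$. For $j\le k$ the relation gives $\bar y_j=0$. In particular $\bar y\in U\otimes\overline{\F}_2$. For $j\ge k+2$ we divide by $t$ and reduce, and we obtain
\[
\overline{(d_j/t)}\,\bar y_j+\bar y_{j-1}=0 .
\]
Taking $j=r+1,r,\dots,k+2$ in turn gives $\bar y_r=\dots=\bar y_{k+1}=0$.
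\end{proof}

The second lemma deals with points near the boundary. Given an ordering $q_1,\dots,q_r$ of $P$, let $R^{(j)}$ be the square submatrix of $R$ with rows $q_j,\dots,q_r$ and columns $q_{j+1},\dots,q_r,\infty$. Let $U^{(j)}$ and $V^{(j)}$ be its left and right kernels. Vectors indexed by a subset are always extended by zero.

\begin{lemma}\label{order}
Assume that the graph of $R$ has a path from every $q\in P$ to $\infty$. Let $B$ be a $P\times P_\infty$ matrix over $\F_2$ such that the pairing $uBv$ on $U\times V$ has zero left kernel. Then $P$ has an ordering such that, for $1\le j\le r$, every pair in $U^{(j)}\times V^{(j)}$ is admissible and $B$ induces a perfect pairing on $U^{(j)}\times V^{(j)}$.
\end{lemma}

\begin{proof}
For $J\subset P$, let $R_J$ be the submatrix with rows $J$ and columns $J\cup\{\infty\}$. Let $U_J$ and $V_J$ be its kernels. Call $J$ \emph{good} if
\begin{itemize}
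\item[(a)] $U_J\subset U$;
\item[(b)] the pairing given by $B$ on $U_J\times V_J$ has zero left kernel;
\item[(c)] every $q\in J$ has a path to $\infty$ inside $J\cup\{\infty\}$.
\end{itemize}
The set $P$ is good. We show how to remove one element from a nonempty good set $J$.

Since $\dim V_J=\dim U_J+1$, the right kernel of the pairing in (b) is spanned by one vector $v\neq0$. By (c), the column $\infty$ of $R_J$ is nonzero, so $v_q=1$ for some $q\in J$. Among these $q$, choose one whose distance to $\infty$ inside $J\cup\{\infty\}$ is largest. Put $J'=J\setminus\{q\}$.

We first check (c) for $J'$. Let $Y$ be the set of elements of $J'$ with no path to $\infty$ inside $J'\cup\{\infty\}$. Inside $J\cup\{\infty\}$, every path from an element of $Y$ to $\infty$ passes through $q$. So the elements of $Y$ are farther from $\infty$ than $q$ is, and $v$ vanishes on $Y$. Every arrow of $J\cup\{\infty\}$ that starts in $Y$ ends in $Y\cup\{q\}$. If $Y$ were nonempty, then by (c) some $q'\in Y$ would have an arrow to $q$. We would get $(R_Jv)_{q'}=v_q=1$, which contradicts $v\in V_J$. So $Y=\emptyset$.

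Next, let $S$ be the square matrix obtained from $R_J$ by deleting the column $q$. Its right kernel is $V'=\{w\in V_J:w_q=0\}$, and $V_J=V'\oplus\F_2v$. Its left kernel contains $U_J$ and has dimension $\dim V'=\dim U_J$, so it equals $U_J$. By the choice of $v$, the pairing on $U_J\times V'$ is perfect. A pair $(u,w)\in U_J\times V'$ is admissible, because $u\in U$ is supported on $J$ and $Rw$ vanishes on $J$.

Finally, $R_{J'}$ is obtained from $S$ by deleting the row $q$. Hence $U_{J'}\subset U_J$ and $V_{J'}\supset V'$. This gives (a) and (b) for $J'$, so $J'$ is good.

Start with $J=P$, and let $q_j$ be the element removed at step $j$. The matrix $S$ of that step is $R^{(j)}$.
\end{proof}

Let $\m=(2,T)$ be the maximal ideal of $\Lambda$. Given a $P\times P_\infty$ matrix $N$ over $\Lambda$ and $a=(a_q)\in\Z_2^P$, let $\Delta(a)$ be the $P\times P_\infty$ matrix with $(q,q)$ entry $(1+T)^{a_q}-1$ and all other entries $0$. Let $I(N,a)\subset\Lambda$ be the ideal generated by the $r\times r$ minors of $2N+\Delta(a)$.

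\begin{proposition}\label{fitting}
Let $\beta$ be as in Lemma \ref{center}, and let $B$ be a matrix over $\F_2$ that induces $\beta$ on $U\times V$. Assume that the graph of $R$ has a path from every $q\in P$ to $\infty$, and order $P$ as in Lemma \ref{order}. Suppose that $(N,a)$ satisfies
\begin{equation}\label{conditions}
\begin{gathered}
N=N_0+N_1T+\cdots,\qquad \ord_2(a_{q_i})=2i\quad(1\le i\le r),\\
uN_1v\equiv uBv\bmod 2\quad\text{for all admissible }(u,v).
\end{gathered}
\end{equation}
Then $I(N,a)\supset T^e\m^f$ for some integers $e,f\ge0$.
\end{proposition}

\begin{proof}
The ring $\Lambda$ is a local unique factorization domain of dimension two. So it is enough to show that $I(N,a)$ lies in no height one prime other than $(T)$. Modulo $2$, the minor that omits the column $\infty$ is $\prod_q((1+T)^{a_q}-1)$, which is nonzero. This excludes the prime $(2)$. It remains to show that $2N+\Delta(a)$ has rank $r$ at $T=t$, for every nonzero $t\in\p$.

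Suppose not. Then there is $y\in\OO^P$ with $\bar y\ne0$ and
\begin{equation}\label{columns}
(yN(t))_\infty=0,\qquad (yN(t))_{q_i}=-\tfrac12\,\omega_i\,y_{q_i}\quad(1\le i\le r),
\end{equation}
where $\omega_i=(1+t)^{a_{q_i}}-1$. Put $t_k=(1+t)^{2^k}-1$. Then $|\omega_i|=|t_{2i}|$. From $t_{k+1}=t_k(t_k+2)$ we get
\begin{equation}\label{growth}
|t_{k+1}|\le|t_k|\max(|t_k|,|2|).
\end{equation}
In particular $|t_k|<|t|$ for $k\ge1$.

First suppose $|t|\le|2|$. Then \eqref{growth} gives $|\omega_i|\le|4t|$ for all $i$. So $y(N_0+tN_1)\equiv0\bmod t\p$, which contradicts Lemma \ref{center}.

Now suppose $|t|>|2|$. Let $j$ be the least index with $|\omega_j|^2\le|2|$, and put $j=r+1$ if there is none. For $i<j$, equation \eqref{columns} gives
\[
|y_{q_i}|\le|2|/|\omega_i|<|\omega_i|<|t| .
\]
Since $\bar y\neq0$, we must have $j\le r$. By \eqref{growth} we have $|t_{2j+1}|\le|2|$. Hence, for $i>j$,
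\[
|\omega_i|\le|t_{2j+2}|\le|2|\,|t_{2j+1}|<|2t| .
\]
So, modulo $t\p$, the vector $y$ is supported on $q_j,\dots,q_r$, and $y(N_0+tN_1)$ vanishes in the columns $q_{j+1},\dots,q_r,\infty$.

Since $2\in t\p$, the ring $\OO/t\p$ is an $\F_2$-algebra, and in it $N_0=R$. Reducing modulo $\p$ shows that $\bar y\in U^{(j)}\otimes\overline{\F}_2$. Multiplying on the right by $v\in V^{(j)}$ gives $t\,yN_1v\equiv0\bmod t\p$, and so $\bar yN_1v=0$. The pairs in $U^{(j)}\times V^{(j)}$ are admissible, so $\bar yBv=0$ for all $v\in V^{(j)}$. This pairing is perfect by Lemma \ref{order}. Therefore $\bar y=0$, a contradiction.
\end{proof}

\begin{remark}
The hypotheses \eqref{conditions} say nothing about the coefficients of $T^2,T^3,\dots$ in $N$. This is why finitely many splitting conditions on $\ell$ will be enough.
\end{remark}

\section{Applications to class groups}\label{class}

We return to the field $K$ and assume (R) throughout this section. We use the following notation, together with that of Section \ref{fox}.
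\begin{enumerate}
\item $A_K$: the group $\Cl(K)[2^\infty]$.
\item $A_{\ell,n}$: the group $\Cl(L_{\ell,n})[2^\infty]$, on which $1+T$ acts as $\tau_\ell$.
\item $\Omega$: the field obtained from $\Q(\mu_{2^\infty})$ by adjoining all $2$-power roots of the primes in $P$.
\item $W$: the group $\Gal(\Omega/\Q(\mu_{2^\infty}))$, embedded in $\Z_2^P$ by Kummer theory.
\end{enumerate}

The odd primes and $\sqrt2$ are independent modulo squares in $\Q(\mu_{2^\infty})$. Indeed, this field is unramified at odd primes, and $\Q(\sqrt[4]{2})$ is not abelian over $\Q$. It follows that $W\supset2\Z_2^P$.

Suppose that $x\in G_\Q$ has image in $2\Z_2^P\subset W$. Then all $\chi_u$ and $\psi_v$ vanish at $x$, and \eqref{heis} gives
\begin{equation}\label{square}
\varepsilon_{u,v}(hx^2)=\varepsilon_{u,v}(h)\qquad(h\in G_\Omega)
\end{equation}
for every admissible pair. Every element of $G_\Q$ with image in $4\Z_2^P$ has the form $hx^2$.

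We first show that the R\'edei symbols on $U\times V$ satisfy at most one relation.

\begin{proposition}\label{independence}
Let $\beta$ be a bilinear form on $U\times V$ with $\beta(\one,v^0)=0$. Then there is $h\in G_\Omega$ with $\varepsilon_{u,v}(h)=\beta(u,v)$ for all $(u,v)\in U\times V$.
\end{proposition}

\begin{proof}
For $\theta=\sum_i u_i\otimes v_i\in U\otimes V$, put
\[
\theta(g,g')=\sum_i\chi_{u_i}(g)\psi_{v_i}(g'),\qquad \varepsilon_\theta=\sum_i\varepsilon_{u_i,v_i}.
\]
Another expression for $\theta$ changes $\varepsilon_\theta$ by a quadratic character unramified outside $2D\infty$, and such a character is trivial on $G_\Omega$. So $h\mapsto(\theta\mapsto\varepsilon_\theta(h))$ is a well-defined homomorphism from $G_\Omega$ to the dual of $U\otimes V$. By duality, it is enough to show that if $\varepsilon_\theta$ vanishes on $G_\Omega$, then $\theta$ is a multiple of $\one\otimes v^0$.

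The group $\Gal(\Omega/\Q(i))$ embeds in $\Z_2^P\rtimes(1+4\Z_2)$. So for $g,g'\in G_{\Q(i)}$, the commutator $[g,g']$ has image in $4\Z_2^P$. By \eqref{square} and \eqref{heis},
\[
0=\varepsilon_\theta([g,g'])=\theta(g,g')+\theta(g',g).
\]
Let $Q=\Q^\times/\pm\Q^{\times2}$. This group embeds in $\Q(i)^\times/\Q(i)^{\times2}$. So the identity above says that the image of $\theta$ in $Q\otimes Q$ is a symmetric tensor.

The map $u\mapsto D_u$ embeds $U$ in $Q$, because $D_u>0$. The map $v\mapsto m_v$ embeds $V$ in $Q$, by Lemma \ref{useR}(2). A symmetric tensor in $U\otimes V$ lies in $(U\cap V)\otimes(U\cap V)$, where the intersection is taken in $Q$.

It remains to compute this intersection. Let $u\in U$ and $v\in V$. If $D_u\equiv m_v$ modulo squares, then $u=0$ by Lemma \ref{useR}(1). If $D_u\equiv-m_v$, then $D_{u+\one}\equiv m_{v+v^0}$, and the same lemma gives $u=\one$. So $U\cap V$ is spanned by the class of $D$, and $\theta$ is a multiple of $\one\otimes v^0$.
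\end{proof}

Next we relate the Fox matrix to the class group.

\begin{proposition}\label{annihilate}
Let $n\ge2$, and let $\ell\nmid D$ be a prime with $\ell\equiv1\bmod2^{n+1}$. Let $N$ and $a=(a_q)_{q\in P}$ be as in Section \ref{foxmatrix}, and put $A=A_{\ell,n}$.
\begin{enumerate}
\item The ideal $T\cdot I(N,a)$ annihilates $A$.
\item Suppose that $4\mid a_q$ for all $q\in P$, and that there is $\xi\in\Z_2^{P_\infty}$ with $N_0\xi=0$ and $\one N_1\xi$ odd. Then $\#(A/TA)\le4\,\#A_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $F=F_{\ell,n}$ and $L=L_{\ell,n}$. Let $H$ be the Hilbert $2$-class field of $L$, and put $G=\Gal(H/\Q)$. Then $G$ is a quotient of $\G_\ell$, it contains $A=\Gal(H/L)$, and $G/A$ is abelian. The field $H$ is totally real, so $\sigma_\infty=1$ in $G$. In particular $2^n\mid a_\infty$.

The class number of $F$ is odd, because $F/\Q$ is a real $2$-extension ramified at one prime \cite[Theorem 10.4]{Washington}. Each $\tau_q$ with $q\in P$ generates $\Gal(L/F)$, so it acts on $A$ by $-1$. Thus $\mathfrak F$ acts on $A$ by $\rho$. By \eqref{commute}, every crossed homomorphism $z:G\to A$ satisfies
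\begin{equation}\label{relations}
2z(\sigma_q)+\bigl((1+T)^{a_q}-1\bigr)z(\tau_q)=0\quad(q\in P),\qquad z(\sigma_\infty)=0 .
\end{equation}
For any fixed $\gamma\in G$, the map $g\mapsto g\gamma g^{-1}\gamma^{-1}$ is such a crossed homomorphism.

(1) Take $\gamma=\tau_\ell$, so that $z(\tau_\ell)=0$. By \eqref{chain} and \eqref{relations}, the row vector $y=(z(\tau_q))_{q\in P}$ satisfies $y\,(2N+\Delta(a))=0$. By Cramer's rule, $I(N,a)$ kills every $z(\tau_q)$. Hence it kills every value of $z$. For $\alpha\in A$ we have $z(\alpha)=-T\alpha$, and (1) follows.

(2) Take $\gamma=\tau_{q_0}$ for some $q_0\in P$. By \eqref{relations} we have $2z(\sigma_q)\in TA$ for all $q\in P_\infty$. By \eqref{chain}, Lemma \ref{constant} and the relation $N_0\xi=0$,
\[
\sum_{q\in P_\infty}\xi_q\,z(\sigma_q)\equiv\Bigl(\sum_{q\in P_\infty}a_q\xi_q+2\,\one N_1\xi\Bigr)z(\tau_\ell)\bmod TA .
\]
The coefficient on the right is twice a unit. So $4z(\tau_\ell)\in TA$.

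We have $\Gal(H/K)=A\rtimes\langle\tau_\ell\rangle$, with abelianization $A/TA\times\langle\tau_\ell\rangle$. Up to conjugacy, its nontrivial inertia groups are generated by $\tau_\ell$ and $\gamma\tau_\ell\gamma^{-1}$. The quotient of the abelianization by these two elements is $A_K$. Since $z(\tau_\ell)=\tau_\ell(\gamma\tau_\ell\gamma^{-1})^{-1}$, we obtain
\[
A/\bigl(TA+\Z_2\,z(\tau_\ell)\bigr)\cong A_K .
\]
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{center} to the matrix $N_0$ of Lemma \ref{constant}, and let $\beta$ and $\xi$ be the result. Choose $h\in G_\Omega$ for this $\beta$ by Proposition \ref{independence}. Let $H^*$ be the compositum of $\Q(\mu_8)$, the fields $\Q(\sqrt q)$ for $q\in P$, and all the fields $H_{u,v}$.

Choose a prime $\ell_0\nmid2D$ whose Frobenius in $H^*$ is conjugate to $h$. Let $B$ be the reduction of the matrix $N_1$ of $\ell_0$. By Proposition \ref{reciprocity},
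\[
uBv=\varepsilon_{u,v}(h)\qquad\text{for all admissible }(u,v).
\]
In particular $B$ induces $\beta$ on $U\times V$. By Lemma \ref{useR}(2), we can order $P$ as $q_1,\dots,q_r$ according to Lemma \ref{order}.

Choose $x\in G_\Q$ whose image lies in $W$ and has coordinate $2^{2i-1}$ at $q_i$ for each $i$. Put $g=hx^2$. For $n>2r$, let $\LL_n$ be the set of primes $\ell\nmid2D$ whose Frobenius in
\[
H^*\bigl(\mu_{2^{n+1}},\,q_1^{1/2^n},\dots,q_r^{1/2^n}\bigr)
\]
is conjugate to $g$. By Chebotarev's theorem, $\LL_n$ has positive density.

Let $\ell\in\LL_n$. Then $\ell\equiv1\bmod2^{n+1}$, and the class of $q_i$ in $(\Z/\ell\Z)^\times$ modulo $2^n$-th powers has order $2^{n-2i}$. This class is the image of $\sigma_{q_i}$ in $\Gal(F_{\ell,n}/\Q)$, which equals $\tau_\ell^{a_{q_i}}$. Hence $\ord_2(a_{q_i})=2i$. By Proposition \ref{reciprocity} and \eqref{square},
\[
uN_1v\equiv\varepsilon_{u,v}(g)=\varepsilon_{u,v}(h)=uBv\bmod 2
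\]
for every admissible pair. So the pair $(N,a)$ attached to $\ell$ satisfies \eqref{conditions}.

We also have $\one N_1\xi\equiv\beta(\one,\bar\xi)=1$. Write $4\,\#A_K=2^c$ and $A=A_{\ell,n}$. Proposition \ref{annihilate}(2) gives $2^cA\subset TA$, and hence
\begin{equation}\label{coinv}
\m^cA\subset TA .
\end{equation}

We now show that a fixed power of $\m$ annihilates all the groups $A_{\ell,n}$. Let $\mathcal X$ be the set of all pairs $(N,a)$ that satisfy \eqref{conditions}. It is compact and does not depend on $\ell$ or $n$. Let $(N',a')\in\mathcal X$. By Proposition \ref{fitting}, there are $e$ and $f$ with $T^e\m^f\subset I(N',a')$. Put $k=c(e+1)+f$. Minors are continuous, so for all $(N,a)$ in a neighborhood of $(N',a')$ we have
\[
T^e\m^f\subset I(N,a)+\m^{k+1}.
\]
Suppose that the pair attached to $\ell\in\LL_n$ lies in this neighborhood. By \eqref{coinv} and Proposition \ref{annihilate}(1),
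\[
\m^kA\subset T^{e+1}\m^fA\subset\m^{k+1}A .
\]
Nakayama's lemma gives $\m^kA=0$. Finitely many of these neighborhoods cover $\mathcal X$. So there is $n_0>2r$ such that
\[
\m^{n_0}A_{\ell,n}=0\qquad\text{for all }n>2r\text{ and all }\ell\in\LL_n .
\]

Since $\#(A/TA)\le2^c$, the $\Lambda$-module $A$ is generated by $c$ elements. This proves (2), with $C=\#(\Lambda/\m^{n_0})^c$.

For (1), let $n\ge n_0$. The norm map $A\to A_K$ is surjective, because $L_{\ell,n}/K$ is totally ramified above $\ell$. Its composite with the extension map $A_K\to A$ is multiplication by
\[
\sum_{i=0}^{2^n-1}(1+T)^i=\prod_{j=0}^{n-1}\bigl(1+(1+T)^{2^j}\bigr)\in\m^n .
\]
This composite is zero. Therefore the extension map is zero.
\end{proof}

\begin{remark}\label{limits}
Condition (R) enters only through Lemma \ref{useR}. If $U$ and $V$ share a nontrivial square class, the symmetry of the R\'edei symbol can impose further relations on $\beta$, and Proposition \ref{independence} can fail. If some vertex has no path to $\infty$, Lemma \ref{order} does not apply. We do not know how to overcome both difficulties for an arbitrary matrix $N_0$.
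\end{remark}

\section{Application to families of fields}\label{examples}

We apply Theorem \ref{main} in three cases. The first is the family of all real quadratic fields. The second consists of two families where (R) can be seen at once. In the third we write out the conditions on $\ell$ for a single field.

\subsection{Case 1: almost all real quadratic fields}
We use the large sieve in two variables in the following form \cite[Chapter 4]{Kowalski}. Suppose that a set of integer points lies in a square of side $M$ and omits a proportion $\delta_q<1$ of $(\Z/q\Z)^2$ for each prime $q$. Then its size is
\begin{equation}\label{sieve}
\ll M^2\Bigl(\sum_{k\le\sqrt M}\mu^2(k)\prod_{q\mid k}\frac{\delta_q}{1-\delta_q}\Bigr)^{-1}.
\end{equation}
We apply it in the way that Serre \cite{Serre} does to count soluble conics.

\begin{proof}[Proof of Theorem \ref{density}]
Suppose that $D\le X$ fails (R). Let $D=D_1D_2$ be a factorization that violates the condition, and let $m_1,m_2$ be the squarefree parts of $D_1,D_2$. The pair $(m_1,m_2)$ determines $D$, and it has the following properties.
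\begin{itemize}
\item We have $m_1>1$ and $m_1m_2\le X$.
\item No prime $q\equiv3\bmod4$ divides $m_1$.
\item If an odd prime $q$ divides one of $m_1,m_2$, then the other is a nonzero square modulo $q$.
\end{itemize}

Fix a large number $Z$. For each $m_1\le Z$, the integer $m_2$ has no odd prime factor that is inert in $\Q(\sqrt{m_1})$. This leaves $o(X)$ values of $m_2$. For each $m_2\le Z$, the second property leaves $o(X)$ values of $m_1$.

The remaining pairs lie in dyadic boxes $M_i<m_i\le2M_i$, with $M_i\ge Z/2$ and $M_1M_2\le X$. By the properties above, we may take $\delta_2=0$ and
\[
\delta_q=\frac{q-1}{q^2}\quad(q\equiv1\bmod4),\qquad \delta_q=\frac{3q-1}{2q^2}\quad(q\equiv3\bmod4).
\]
The average of $q\delta_q$ over the primes is $5/4$, and the sum in \eqref{sieve} is $\gg(\log M)^{5/4}$. Cut a box into squares of side $M=\min(M_1,M_2)$. Then the box contains $\ll M_1M_2(\log M)^{-5/4}$ of our pairs. For each value $M=2^k$, the sum of $M_1M_2$ over the corresponding boxes is $\ll X$. So the number of remaining pairs is
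\[
\ll X\sum_{2^k\ge Z/2}k^{-5/4}\ll X(\log Z)^{-1/4}.
\]
Letting $X\to\infty$ and then $Z\to\infty$ shows that $o(X)$ discriminants fail (R). There are $\gg X$ real quadratic fields of discriminant at most $X$, so the second assertion follows from Theorem \ref{main}.
\end{proof}

\subsection{Case 2: two explicit families}

\begin{theorem}
Let $K$ be a real quadratic field of discriminant $D$. Assume one of the following.
\begin{enumerate}
\item All prime discriminants of $D$ are negative.
\item The narrow class group of $K$ has no element of order $4$, and $D$ has a negative prime discriminant.
\end{enumerate}
Then $\Cl(K)[2^\infty]$ capitulates in $K(\mu_\ell)$ for all $\ell$ in a set of primes of positive density.
\end{theorem}

\begin{proof}
In the first case (R) is immediate. In the second case, the theorem of R\'edei and Reichardt \cite{RR} says that the only factorization of the second kind is the trivial one, so (R) holds again. Now apply Theorem \ref{main}.
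\end{proof}

\begin{remark}
The first family contains $\Q(\sqrt{p_1\cdots p_k})$ for all distinct primes $p_i\equiv3\bmod4$, with no condition on their Legendre symbols. The $2$-rank of its class group is at least $k-2$.
\end{remark}

\subsection{Case 3: the field $\Q(\sqrt{15})$}
This field has class number $2$ and discriminant $D=(-4)(-3)(5)$. With rows $2,3,5$ and columns $2,3,5,\infty$, its R\'edei matrix is
\[
R=\begin{pmatrix}0&1&0&1\\1&0&1&1\\1&1&1&0\end{pmatrix}.
\]
We have $U=\{0,\one\}$. Writing $m_v$ in place of $v$, we have $V=\{1,-15,10,-6\}$. The form of Lemma \ref{center} is given by $\beta(\one,-15)=0$ and $\beta(\one,10)=1$. For these two pairs we may take
\[
H_{\one,-15}=\Q\bigl(i,\sqrt[4]{15}\bigr),\qquad H_{\one,10}=\Q\Bigl(\sqrt{10},\sqrt{5+\sqrt{15}}\Bigr).
\]

The right kernel of $\beta$ is spanned by $-15$, and the vertex $5$ is farther from $\infty$ than the vertex $3$. So the proof of Lemma \ref{order} removes $5$ first, and it allows the ordering $5,3,2$.

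The proof of Theorem \ref{main} now gives the following, for all large $n$. The class group of $\Q(\sqrt{15})$ capitulates in $L_{\ell,n}$ whenever the prime $\ell\equiv1\bmod2^{n+1}$ satisfies two conditions:
\begin{enumerate}
\item the indices of $5$, $3$ and $2$ with respect to a primitive root modulo $\ell$ have $2$-adic valuations $2$, $4$ and $6$;
\item $5+\sqrt{15}$ is not a square modulo the primes above $\ell$.
\end{enumerate}

\end{document}
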